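\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{The parallel depth of differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, with the exact leading constant, how many successive rounds of vector field evaluations are needed to solve an ordinary or rough differential equation in high dimension. Suppose the signal has roughness $p$, the vector fields on $\RR^d$ have regularity $\gamma$, and $d^\theta$ evaluations are allowed per round, with $\theta$ not an integer. Then the optimal order of convergence, among all randomized algorithms, is $q=\min(\gamma+1-p,\lceil\theta\rceil)$. Accuracy $\ep$ takes asymptotically $\log\log(1/\ep)/\log q$ rounds if $q>1$, and $p\log(1/\ep)/\log\log(1/\ep)$ rounds if $q=1$. As an illustration, Jacobian-free methods cannot improve on Picard iteration in the worst case.
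\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nievergelt \cite{Nie} observed in 1964 that the integration of a differential equation, serial as it looks, can be shared among many processors. Most methods in use today refine a guess for the whole trajectory, evaluating the vector field at many points at once. This is the case of Newton-type iterations across time \cite{BZ,Lim}, of the parareal algorithm \cite{LMT}, and of the Picard iterations used to sample diffusion models \cite{Shih}. Their running time is governed by the number of iterations, and their convergence rates are the subject of much current work \cite{GKZ,GBL,TL,Mod}.

These analyses leave open the underlying question: \emph{how many rounds of evaluations does the best algorithm need?} The known obstructions concern particular families of schemes \cite{IN,ST}, or algorithms with a single round, for which Kacewicz \cite{Kac90,Kac18} showed that the cost grows exponentially with the dimension. Lower bounds on the number of rounds, valid for all algorithms, are available in convex optimization \cite{Nem,DG} and in log-concave sampling \cite{Dog}. For initial value problems in high dimension it was not known, as far as we are aware, whether the iterations of Picard and Newton are optimal, or whether superlinear convergence requires as many evaluations as a Jacobian does.

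\smallskip

We answer the question for the equation
\begin{equation}\label{Eq}
dy_t=V_i(y_t)\,d\bfX^i_t,\qquad y_0=0\in\RR^d,\qquad 0\leq t\leq 1.
\end{equation}
The signal $\bfX$ is a known H\"older weak geometric $p$-rough path; ordinary differential equations correspond to $p=1$ and $X_t=t$. The vector fields $F=(V_1,\dots,V_\ell)$ have regularity $\gamma$ and are only accessible through their values. An algorithm may ask for $d^\theta$ values in each round, where $\theta>0$ is not an integer. Set
\begin{equation}\label{EqAnswer}
q=\min\big(\gamma+1-p,\ \lceil\theta\rceil\big),\qquad
k_q(\ep)=\begin{cases}
\dfrac{\log\log(1/\ep)}{\log q}&\text{if }q>1,\\[3mm]
\dfrac{p\,\log(1/\ep)}{\log\log(1/\ep)}&\text{if }q=1.
\end{cases}
\end{equation}
Our main result, theorem \ref{ThmMain}, says that $(1+o(1))\,k_q(\ep)$ rounds are necessary and sufficient to compute $y_1$ within $\ep$, as soon as $d$ exceeds a fixed power of $1/\ep$. In particular,
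\begin{itemize}
\item Picard iteration is optimal for Lipschitz ordinary differential equations, whatever polynomial number of processors is used;
\item for smooth equations, order of convergence $n$ requires $d^{\,n-1-o(1)}$ evaluations per round, and nothing is gained to leading order between two consecutive integer powers of $d$;
\item roughness of the signal costs exactly $p-1$ derivatives of the vector fields.
\end{itemize}

Section \ref{SecFlows} contains estimates on flows whose constants do not depend on the state space. They are applied in section \ref{SecUpper} to the system formed by all the iterates of an algorithm, which gives the upper bound. Each of the two terms in the definition of $q$ has its own lower bound. The first is proved in section \ref{SecReg} with a chain of hidden bumps, and the second in section \ref{SecWidth} with a chain of random polynomial maps. Section \ref{SecIllustration} deals with Jacobian-free methods.

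\medskip

We use the following conventions.
\begin{itemize}
\item The space $\RR^d$ carries its Euclidean norm, and multilinear maps their operator norms. We write $M=\lfloor p\rfloor$. Repeated indices $i\in\{1,\dots,\ell\}$ are summed, and $F\dot x$ stands for $V_i\dot x^i$.
\item Let $\beta>0$, and let $V$ be a map from an open convex subset of a normed space to a normed space. Then $\|V\|_\beta$ is the maximum of the sup norms of the $D^rV$, for $0\leq r<\beta$, and of the H\"older constant of exponent $\beta+1-\lceil\beta\rceil$ of $D^{\lceil\beta\rceil-1}V$. We set $\|F\|_\beta=\max_i\|V_i\|_\beta$.
\item The usual bounds for products, for compositions with linear maps and for lowering $\beta$ hold with constants independent of the spaces. If $\chi$ is smooth with compact support, the derivatives of $z\mapsto\chi(|z|^2)$ on $\RR^d$ are bounded independently of $d$.
\item The letters $c,C$ denote positive constants which may depend on $\ell$ and on the exponents in use. They never depend on the dimension, the accuracy, the number of rounds or of evaluations, or the particular signal and vector fields.
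\end{itemize}

\section{Estimates on flows in arbitrary dimension}\label{SecFlows}

\subsection{Signatures and rough signals}

Given a Lipschitz path $x$ in $\RR^\ell$ and a word $I=i_1\cdots i_r$, set $X^\emptyset_{ts}=1$ and
\[
X^I_{ts}=\int_{s<t_1<\dots<t_r<t}dx^{i_1}_{t_1}\cdots dx^{i_r}_{t_r}.
\]
These numbers form the signature of $x$ on $[s,t]$, and those with $|I|\leq M$ form its step-$M$ signature. A path of length $\lambda$ has $|X^I|\leq\lambda^{|I|}$. The signature is multiplicative under concatenation, which is Chen's relation
\[
X^{I''}_{ts}=\sum_{I'I=I''}X^{I'}_{us}X^I_{tu},\qquad s\leq u\leq t,
\]
and reversing a path inverts its signature.

A \emph{H\"older weak geometric $p$-rough path} is a family $\bfX=(\bfX_{ts})_{0\leq s\leq t\leq1}$ of step-$M$ signatures which satisfies Chen's relation and
\[
\|\bfX\|:=\max_{1\leq|I|\leq M}\ \sup_{s<t}\ \frac{|X^I_{ts}|^{1/|I|}}{(t-s)^{1/p}}<\infty .
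\]
A Lipschitz path $x$ defines such a rough path, whose norm we denote by $\|x\|$. We take two facts from the theory. The first is the equivalence of homogeneous norms on the free nilpotent group \cite[Chapter 7]{FV}.

\begin{itemize}
\item[\textbf{F1.}] There is a constant $c_0=c_0(\ell,M)$ such that each $\bfX_{ts}$ is the step-$M$ signature of a path of length at most $c_0\|\bfX\|(t-s)^{1/p}$.
\end{itemize}

Given an integer $H\geq1$, let $x^H$ run through such a path, at constant speed, on each interval $[j/H,(j+1)/H]$. Every interval is the union of an interval with endpoints on this grid and of at most two pieces of cells. Hence
\begin{equation}\label{EqGeodesic}
|\dot x^H|\leq c_0\|\bfX\|H,\qquad \|x^H\|\leq 3c_0\|\bfX\|.
\end{equation}
The second fact is Lyons' universal limit theorem \cite{Lyo}, \cite[Chapter 10]{FV}.

\begin{itemize}
\item[\textbf{F2.}] If $\gamma>p$ and $\|F\|_\gamma<\infty$, equation \eqref{Eq} has a unique solution. It is the uniform limit, as $H\to\infty$, of the solutions of $\dot y=F(y)\dot x^H$. It is the classical solution when $\bfX$ comes from a Lipschitz path.
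\end{itemize}

\subsection{Euler estimates and affine equations}

Fix $\beta\in(p-1,M]$ and $K\geq 1$. We consider the following situation.

\begin{itemize}
\item[\textbf{(H)}] The set $\Omega$ is open and convex in a finite dimensional normed space $E$, and $\|V_i\|_\beta\leq K$ on $\Omega$. The path $x$ is Lipschitz, with $\|x\|\leq K$. The absolutely continuous path $y$, defined on a subinterval of $[0,1]$, stays at distance at least $1$ from $E\setminus\Omega$ and solves
\[
\dot y=V_i(y)\dot x^i+f_t,\qquad |f_t|\leq1 .
\]
\end{itemize}
Set $V_\emptyset=\mathrm{Id}$ and $V_{iI}=DV_I\,V_i$. The constants in the next two propositions depend only on $p,\beta,\ell$ and $K$. They depend neither on $E$ nor on the speed of $x$.

\begin{prop}[Euler estimate]\label{PropEuler}
Under \textbf{\emph{(H)}}, there are constants $\tau$ and $C$ such that, for $0\leq t-s\leq\tau$,
\[
\Gamma_{ts}:=y_t-\sum_{|I|\leq M}V_I(y_s)X^I_{ts}-\int_s^tf_u\,du
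\]
satisfies $|\Gamma_{ts}|\leq C(t-s)^{(\beta+1)/p}$. In particular $|y_t-y_s|\leq C(t-s)^{1/p}$.
\end{prop}

\begin{proof}
Put $\kappa=\beta+1-M\in(0,1]$. The maps $V_I$ are bounded and Lipschitz for $1\leq|I|<M$, and bounded and $\kappa$-H\"older for $|I|=M$. For $s\leq u\leq t$, set
\[
T^I_{us}=\sum_{|I'|\leq M-|I|}V_{I'I}(y_s)X^{I'}_{us},\qquad \Gamma^I_{us}=V_I(y_u)-T^I_{us}.
\]
Chen's relation gives
\begin{equation}\label{EqChen}
\Gamma_{ts}=\Gamma_{tu}+\Gamma_{us}+\sum_{1\leq|I|\leq M}\Gamma^I_{us}X^I_{tu}.
\end{equation}

Write $\lambda=(t-s)^{1/p}$. By F1 there is a path $\bar x$ of length at most $C\lambda$ with the same step-$M$ signature as $x$ on $[s,u]$. Let $\bar y$ be the endpoint of a solution of the equation driven by $\bar x$, without drift, started from $y_s$. For $\tau$ small, such a solution exists in $\Omega$ by Peano's theorem. Applying the fundamental theorem of calculus $M-|I|$ times along it, we get
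\[
\big|V_I(\bar y)-T^I_{us}\big|\leq C\lambda^{M-|I|+\kappa}=C\lambda^{\beta+1-|I|},\qquad 0\leq |I|\leq M.
\]
The case $I=\emptyset$ gives $|y_u-\bar y|\leq|\Gamma_{us}|+C\lambda^p$. As $\beta\leq p$, it follows that
\[
|\Gamma^I_{us}|\leq C|\Gamma_{us}|+C\lambda^{\beta+1-|I|}\qquad\text{for }1\leq|I|<M,
\]
while $|\Gamma^I_{us}|\leq C(|\Gamma_{us}|+\lambda)^\kappa\leq C\lambda^\kappa(1+|\Gamma_{us}|/\lambda)$ for $|I|=M$. With $\beta'=\min(1,\beta)$, identity \eqref{EqChen} therefore yields
\[
|\Gamma_{ts}|\leq(1+C\lambda^{\beta'})\big(|\Gamma_{tu}|+|\Gamma_{us}|\big)+C\lambda^{\beta+1}.
\]

Let $\varpi(h)$ be the supremum of $|\Gamma_{ts}|/(t-s)$ over $0<t-s\leq h$. Taking for $u$ the midpoint, we obtain
\[
\varpi(h)\leq\big(1+Ch^{\beta'/p}\big)\,\varpi(h/2)+Ch^{(\beta+1)/p-1}.
\]
Since $x$ is Lipschitz, $\varpi(h)\to0$ as $h\to0$. The product of the factors $1+C(2^{-j}h)^{\beta'/p}$ is bounded and $\beta+1>p$, so iterating gives $\varpi(h)\leq Ch^{(\beta+1)/p-1}$.
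\end{proof}

\begin{prop}[Affine equations]\label{PropAffine}
Assume \textbf{\emph{(H)}} on $[0,1]$, and let $\Lambda\geq1$. Let $v$, with values in another finite dimensional normed space, solve
\[
\dot v=\big(A_i(y)v+B_i(y)\big)\dot x^i+g_t,
\]
where $\|A_i\|_\beta\leq K\Lambda$ and $\|B_i\|_\beta\leq K$ on $\Omega$, and $|g_t|\leq1$. Then
\[
\sup_{0\leq t\leq1}|v_t|\leq e^{C\Lambda^p}(1+|v_0|).
\]
\end{prop}

\begin{proof}
Fix $s$ and put $w=v/(1+|v_s|)$. Use the time variable $u=\Lambda^p(t-s)$ and the signal $u\mapsto\Lambda x_{s+\Lambda^{-p}u}$, whose norm is still at most $K$. The pair $(y,w)$ then solves an equation with drift bounded by $1$ and vector fields
\[
\Lambda^{-1}\Big(V_i(y),\ A_i(y)w+\frac{B_i(y)}{1+|v_s|}\Big).
\]
For the maximum norm on the product, these have $\beta$-norm at most $C$ on $\Omega\times\{|w|<3\}$. Proposition \ref{PropEuler} applies as long as $|w|\leq2$. As $|w|\leq1$ initially, it shows that $|w|$ cannot reach $2$ before some time $u=c$. Hence $1+|v_t|\leq3(1+|v_s|)$ for $0\leq t-s\leq c\Lambda^{-p}$, and we iterate.
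\end{proof}

\begin{cor}[Smoothing the signal]\label{CorSmooth}
Let $\gamma>p$, $\|F\|_\gamma\leq1$ and $\|\bfX\|\leq1$. For $H\geq C$, replacing $\bfX$ by $x^H$ in \eqref{Eq} changes $y_1$ by at most $CH^{1-(M+1)/p}$.
\end{cor}

\begin{proof}
For a map $G$ on $\RR^d$, write
\begin{equation}\label{EqDivision}
\nabla G(y,y')=\int_0^1DG\big(y'+s(y-y')\big)\,ds,
\end{equation}
so that $G(y)-G(y')=\nabla G(y,y')(y-y')$ and $\|\nabla G\|_{\gamma-1}\leq C\|G\|_\gamma$. Let $\varphi$ and $\varphi'$ be the flows driven by $x^H$ and $x^{HH'}$. The difference of two trajectories of $\varphi$ solves a linear equation with coefficient $\nabla F$. Proposition \ref{PropAffine}, with $\beta=\min(M,\gamma-1)$, shows by homogeneity that the maps $\varphi_{ts}$ are $C$-Lipschitz.

The two signals have the same step-$M$ signature between the times $t_j=j/H$. Proposition \ref{PropEuler}, with $\beta=M$, gives $\|\varphi_{t_{j+1}t_j}-\varphi'_{t_{j+1}t_j}\|_\infty\leq CH^{-(M+1)/p}$. Summing the differences between consecutive terms of the sequence $\varphi_{1t_j}\circ\varphi'_{t_j0}$, we get $\|\varphi_{10}-\varphi'_{10}\|_\infty\leq CH^{1-(M+1)/p}$. Now let $H'\to\infty$ and use F2.
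\end{proof}

\begin{rems}
\begin{enumerate}
\item Proposition \ref{PropEuler} is a version of the estimates of Davie \cite{Dav} and Friz--Victoir \cite{FVE}, and its proof follows their method. Dimension-free Euler estimates appear in \cite{BGLY}. We gave the proof because we need a local statement, with a drift and for an arbitrary norm.
\item The passage from one-step errors to a global error in corollary \ref{CorSmooth} is the telescoping argument used for approximate flows by Bailleul \cite{Bai}.
\end{enumerate}
\end{rems}

\section{Solving differential equations in few rounds}\label{SecUpper}

We work in one of two settings.
\begin{itemize}
\item In the \textbf{ordinary case}, $p=\ell=1$ and $\gamma\geq1$. The only admissible signal is $X_t=t$.
\item In the \textbf{rough case}, $p>1$, $\ell\geq2$ and $\gamma>p$. The admissible signals are the H\"older weak geometric $p$-rough paths with $\|\bfX\|\leq1$.
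\end{itemize}
Let $\mcF_d$ be the set of families $F=(V_1,\dots,V_\ell)$ of vector fields on $\RR^d$ with $\|F\|_\gamma\leq1$.

\begin{defn}
An \textbf{algorithm with $k$ rounds and width $N$} chooses, in each round, $N$ points of $\RR^d$ and receives the values of $F$ at these points. After the last round it returns a point $\hat y$. The queries and the output are Borel functions of a random seed and of the answers from earlier rounds. The algorithm has \textbf{accuracy $\ep$} for a given signal if
\[
\PP\big(|\hat y-y_1|\leq\ep\big)\geq 2/3\qquad\text{for every }F\in\mcF_d .
\]
We denote by $\mathsf R(\ep,d,N)$ the least $k$ such that every admissible signal admits an algorithm with $k$ rounds, width $N$ and accuracy $\ep$.
\end{defn}

\begin{thm}[Optimal number of rounds]\label{ThmMain}
Let $\theta>0$ not be an integer, and define $q$ and $k_q$ by \eqref{EqAnswer}. There is a constant $b$ such that, as $\ep\to0$ and uniformly in $d\geq\ep^{-b}$,
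\[
\mathsf R\big(\ep,d,\lfloor d^\theta\rfloor\big)=(1+o(1))\,k_q(\ep).
\]
In the ordinary case with $q>1$, the left hand side is $k_q(\ep)+O(1)$. The upper bounds are attained by deterministic algorithms.
\end{thm}

The proof is completed at the end of section \ref{SecWidth}. The upper bound comes from the following statement, in which $q$ is a free parameter.

\begin{thm}[Upper bound]\label{ThmUpper}
Let $1\leq q\leq\gamma+1-p$ and $n=\lceil q\rceil$. There is a constant $b_0$ with the following property. For $\ep$ small enough, every $d$ and every admissible signal, a deterministic algorithm of width at most $(d+1)^{n-1}\ep^{-b_0}$ reaches accuracy $\ep$ in $(1+o(1))k_q(\ep)$ rounds. In the ordinary case with $q>1$, it does so in $k_q(\ep)+O(1)$ rounds. These bounds are uniform in $d$ and in the signal.
\end{thm}

We need two lemmas. The first describes one round. Put $\alpha=\min(1,\gamma-n+1)$, which is positive since $n-1<q\leq\gamma$.

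\begin{lem}\label{LemRound}
Let $u:[0,1]\to\RR^d$ be a known path with Lipschitz constant $S\geq1$, and let $0<\eta<1$. In one round of width at most $CS\eta^{-1/\alpha}(d+1)^{n-1}$, one can find $\widetilde F\in\mcF_d$ such that
\[
\big|D^r(F-\widetilde F)(u_t)\big|\leq\eta\qquad\text{for all }0\leq t\leq 1\text{ and }0\leq r<n.
\]
\end{lem}

\begin{proof}
Choose at most $CS\eta^{-1/\alpha}$ points $z$ such that each $u_t$ is within $(\eta/4)^{1/\alpha}$ of one of them. Query the points $z+h\nu$, for $\nu\in\NN^d$ with $\nu_1+\dots+\nu_d\leq n-1$. There are at most $(d+1)^{n-1}$ such $\nu$, and a polynomial of degree at most $n-1$ is determined by its values on them.

Fix a sequence which is dense in $\mcF_d$ for locally uniform convergence. Let $\widetilde F$ be its first term matching all the answers within $h^{n-1+\alpha}$; this is a Borel choice. Put $G=F-\widetilde F$, so $\|G\|_\gamma\leq2$. The Taylor polynomial of degree $n-1$ of $\nu\mapsto G(z+h\nu)$ is bounded by $Ch^{n-1+\alpha}$ at the above points $\nu$. By equivalence of norms,
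\[
h^r|D^rG(z)|\leq C_d\,h^{n-1+\alpha},\qquad r<n,
\]
for a constant $C_d$ depending on $d$. Choosing $h=h(d,\eta)$ small makes $|D^rG(z)|\leq\eta/2$. Moving from $z$ to a nearby $u_t$ changes $D^rG$ by at most $\eta/2$.
\end{proof}

The second lemma is where roughness costs derivatives. To be integrated against the signal, a Taylor remainder has to be small in $\beta$-norm for some $\beta>p-1$.

\begin{lem}\label{LemTaylor}
Let $n\geq2$ and $n-1<\rho<n$. Let $\beta>0$ not be an integer, with $\beta+\rho\leq\gamma$. If $\|G\|_\gamma\leq2$ and $0<\delta\leq1$, then
\[
\Phi(u,w)=\delta^{-\rho}\Big(G(u+\delta w)-\sum_{r<n}\frac1{r!}D^rG(u)(\delta w)^{\otimes r}\Big)
\]
satisfies $\|\Phi\|_\beta\leq C$ on $\RR^d\times\{|w|<3\}$.
\end{lem}

\begin{proof}
Put $\mu=\rho-n+1$ and $\kappa=\beta-\lfloor\beta\rfloor$, both in $(0,1)$. The map $\widehat G=D^{n-1}G$ satisfies $\|\widehat G\|_{\beta+\mu}\leq C$, and
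\[
\Phi(u,w)=\delta^{-\mu}\int_0^1\frac{(1-s)^{n-2}}{(n-2)!}\big(\widehat G(u+s\delta w)-\widehat G(u)\big)w^{\otimes(n-1)}\,ds.
\]
So it is enough to show that $\widehat G(u+\delta w)-\widehat G(u)$ has $\beta$-norm at most $C\delta^\mu$, for all $\delta\leq1$.

Let $r<\beta$ and $Q=D^r\widehat G$, so that $\|Q\|_{\kappa+\mu}\leq C$. The $r$-th derivative of our function is $Q(u+\delta w)-Q(u)$, acting on the $u$-directions, plus terms which carry a factor $\delta$ and have $\kappa$-norm at most $C\delta$. We have
\begin{align*}
|Q(u+e)-Q(u)|&\leq C|e|^{\min(1,\kappa+\mu)},\\
|Q(u+e+e')-Q(u+e')-Q(u+e)+Q(u)|&\leq C|e|^\mu|e'|^\kappa .
\end{align*}
To check the second line, let $e_-\leq e_+$ be the numbers $|e|,|e'|$ in increasing order. The left hand side is at most $Ce_-^{\kappa+\mu}$ if $\kappa+\mu\leq1$, and at most $Ce_-e_+^{\kappa+\mu-1}$ otherwise.

The first line bounds the sup norm of $Q(u+\delta w)-Q(u)$, and its $\kappa$-H\"older constant in $w$, by $C\delta^\mu$. The second, with $e=\delta w$, gives the same bound for its $\kappa$-H\"older constant in $u$.
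\end{proof}

\begin{proof}[Proof of theorem \ref{ThmUpper}]
In the ordinary case let $x_t=t$. In the rough case let $x=x^H$, with $H$ polynomial in $1/\ep$ and such that the error in corollary \ref{CorSmooth} is at most $\ep/2$. By \eqref{EqGeodesic} we have $\|x\|\leq C$ and $\sum_i|\dot x^i|\leq S$, with $S\geq1$ polynomial in $1/\ep$. From now on $y$ denotes the solution driven by $x$, which we have to find within $\ep/2$. Put
\[
\eta=\ep^{2n}/S.
\]

Start from $F_0=0$. Given $F_j\in\mcF_d$, let $y^j$ solve $\dot y^j=F_j(y^j)\dot x$ with $y^j_0=0$. In round $j+1$, apply lemma \ref{LemRound} to the path $y^j$ and call the result $F_{j+1}$. After $k$ rounds, return $y^k_1$. The width of this algorithm is as stated.

Write $z^j=y-y^j$, $G_j=F-F_j$ and $A_j=\nabla F_j(y,y^j)$, with the notation \eqref{EqDivision}. Then
\begin{equation}\label{EqError}
\dot z^{j+1}=\big(A_{j+1}z^{j+1}+G_{j+1}(y)\big)\dot x,\qquad |D^rG_{j+1}(y^j_t)|\leq\eta\quad(r<n).
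\end{equation}
We shall use twice the following observation: if $\rho>1$ and $K\geq1$, then
\begin{equation}\label{EqDouble}
K^{1/(\rho-1)}\delta_{k_0}\leq\tfrac12\ \text{ and }\ \delta_{j+1}=K\delta_j^\rho\ \ (j\geq k_0)\quad\Longrightarrow\quad\delta_{k_0+i}\leq2^{-\rho^i},
\end{equation}
and the sequence $(\delta_j)_{j\geq k_0}$ decreases.

\smallskip
\noindent\textbf{a) The ordinary case.} Here $|z^j|\leq2$. Taylor's formula at $y^j_t$ gives $|G_{j+1}(y_t)|\leq C(\eta+|z^j_t|^q)$, so Gronwall's lemma yields
\begin{equation}\label{EqGronwall}
|z^{j+1}_t|\leq C_1\int_0^t\big(\eta+|z^j_s|^q\big)\,ds
\end{equation}
for a constant $C_1\geq1$. Bounding $|z^j|^q$ by $2^{q-1}|z^j|$ and iterating, we get $\|z^j\|_\infty\leq C\eta+C^{j+1}/j!$. This settles the case $q=1$.

If $q>1$, put $K=2C_1$. For $\ep$ small, there is a constant $k_0$ such that $\|z^{k_0}\|_\infty\leq\delta_{k_0}:=\frac12K^{-1/(q-1)}$. Define $\delta_j$ as in \eqref{EqDouble}, with $\rho=q$. As long as $\delta_j>\ep/2$ we have $\eta\leq\delta_j^q$, and \eqref{EqGronwall} gives $\|z^{j+1}\|_\infty\leq\delta_{j+1}$. So $k_q(\ep)+O(1)$ rounds suffice.

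\smallskip
\noindent\textbf{b) The rough case: factorial decay.} Fix $\beta\in(p-1,M)$ with $\beta\leq\gamma-1$. We equip products of copies of $\RR^d$ with the maximum of the Euclidean norms. The path $Y=(y,y^1,\dots,y^k)$ then satisfies \textbf{(H)} with a constant independent of $k$. Write
\begin{equation}\label{EqLinear}
G_{j+1}(y)=\nabla G_{j+1}(y,y^j)\,z^j+G_{j+1}(y^j).
\end{equation}
Given $\Lambda\geq1$, equations \eqref{EqError} and \eqref{EqLinear} show that
\[
v=\big(z^1,\Lambda z^2,\dots,\Lambda^{k-1}z^k\big)
\]
solves an affine equation with coefficients depending on $Y$. Its linear part is block bidiagonal, with $\beta$-norm at most $C\Lambda$. Its inhomogeneous part is $(G_1(y),0,\dots,0)$, and its drift is at most $\Lambda^k\eta S$. Proposition \ref{PropAffine} gives
\begin{equation}\label{EqGeometric}
\|z^j\|_\infty\leq\Lambda^{1-j}e^{C\Lambda^p}\quad\text{for }1\leq j\leq k,\qquad\text{provided }\Lambda^k\ep^{2n}\leq1 .
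\end{equation}
Take $\Lambda=k^{1/p}$. The least $k$ with $k^{(1-k)/p}e^{Ck}\leq\ep/2$ is $(1+o(1))k_1(\ep)$. It satisfies $\Lambda^k=\ep^{-1+o(1)}$, so the proviso holds. This settles the case $q=1$.

\smallskip
\noindent\textbf{c) The rough case: superlinear decay.} Let $q>1$ and fix $\rho\in(n-1,q)$. As $\gamma-\rho>p-1$, we can choose $\beta\in(p-1,M)$ with $\beta\leq\gamma-\rho$. This $\beta$ is not an integer. Let $K\geq1$ and $k_0$ be constants, to be chosen below.

By \eqref{EqGeometric} with $\Lambda=2$, there is a constant $C_0\geq2$, independent of $k_0$, such that
\[
\|z^j\|_\infty\leq\delta_j:=C_02^{-j},\qquad 1\leq j\leq k_0,
\]
for $\ep$ small. We require $K^{1/(\rho-1)}\delta_{k_0}\leq\frac12$, continue the sequence $\delta_j$ as in \eqref{EqDouble}, and put $w^j=z^j/\delta_j$. For $j\geq k_0$, let $\Phi_j$ be the function of lemma \ref{LemTaylor} associated with $G_{j+1}$ and $\delta_j$. Equation \eqref{EqError} becomes
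\begin{align*}
\dot w^1&=\big(A_1w^1+\delta_1^{-1}G_1(y)\big)\dot x,\\
\dot w^{j+1}&=\big(A_{j+1}w^{j+1}+2\nabla G_{j+1}(y,y^j)w^j\big)\dot x+f^{j+1} &&(1\leq j<k_0),\\
\dot w^{j+1}&=\big(A_{j+1}w^{j+1}+K^{-1}\Phi_j(y^j,w^j)\big)\dot x+K^{-1}f^{j+1} &&(j\geq k_0).
\end{align*}
In the second line $|f^{j+1}|\leq\ep^{2n}/\delta_{k_0}$. In the third line $f^{j+1}$ comes from the Taylor polynomial of $G_{j+1}$ at $y^j$, so $|f^{j+1}|\leq3\ep^{2n}\delta_j^{-\rho}$ whenever $|w^j|\leq1$.

Suppose that $j\geq k_0$, that $\delta_j>\ep/2$, and that $\|w^i\|_\infty\leq1$ for all $i\leq j$. For $\ep$ small, the drifts $f^2,\dots,f^{j+1}$ are then bounded by $1$. By lemma \ref{LemTaylor}, the path
\[
Y=\big(y,y^1,\dots,y^{j+1},w^1,\dots,w^j\big)
\]
satisfies \textbf{(H)} on $\Omega=\{\max_i|w^i|<3\}$. The constant in \textbf{(H)} is independent of $j$, $k_0$ and our choice of $K$, because we use the maximum norm and each component of the vector field has $\beta$-norm at most $C$. Proposition \ref{PropAffine}, applied with $\Lambda=1$ to $v=Kw^{j+1}$, gives
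\[
K\|w^{j+1}\|_\infty\leq C_2,
\]
where $C_2\geq1$ is also independent of $j$, $k_0$ and $K$.

We now choose $K=C_2$, and then $k_0$ large enough for the requirement above. By induction, $\|z^j\|_\infty\leq\delta_j$ up to and including the first $j$ with $\delta_j\leq\ep/2$. By \eqref{EqDouble}, this $j$ is at most $k_\rho(\ep)+O(1)$. The width does not depend on $\rho$, and $\rho$ can be taken arbitrarily close to $q$.
\end{proof}

\begin{rems}
\begin{enumerate}
\item \textbf{Earlier rates.} The factorial decay of Picard iterates for rough differential equations is due to Lyons and Yang \cite{LY}. Step b) recovers this rate for an iteration which uses finitely many values. The quadratic convergence of Newton's method across time is well known for ordinary equations and recursions; see \cite{BZ,GKZ}.
\item \textbf{What is counted.} As usual in information-based complexity, values are exact and computations between rounds are free. Solving the problem for a member of the class which fits the data is the standard device of interpolatory algorithms \cite{TWW}. We make no claim on its arithmetic cost.
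\end{enumerate}
\end{rems}

\section{A lower bound from limited regularity}\label{SecReg}

Both lower bounds are stated in terms of
\[
\ep_k(q,C)=\begin{cases}\exp(-Cq^k)&\text{if }q>1,\\ e^{-Ck}\,k^{-k/p}&\text{if }q=1.\end{cases}
\]
Note that, for $q>1$ and $\delta_0\geq c$,
\begin{equation}\label{EqRec}
\delta_{j+1}\geq e^{-C(j+1)}\delta_j^q\ \text{ for all }j\quad\Longrightarrow\quad\delta_j\geq\exp(-C'q^j)\ \text{ for all }j.
\end{equation}
To see it, take logarithms, divide by $q^{j+1}$ and sum.

\begin{thm}[Regularity barrier]\label{ThmReg}
There is a constant $C$ with the following property. If $k\geq1$ and $2^{d-2}\geq kN+1$, then for some admissible signal no algorithm with $k$ rounds and width $N$ has accuracy $\ep_k(\gamma+1-p,C)$. This remains true if each query returns the germ of $F$ at the queried point.
\end{thm}

\subsection{Signals made of loops}\label{SecLoops}

In the rough case we use signals in the first two coordinates of $\RR^\ell$. Let $\mathsf e$ be the horizontal unit step and $\omega_0$ the vertical unit step. Define lattice paths by concatenation and reversal,
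\[
\omega_{j+1}=\mathsf e\,\omega_j\,\mathsf e^{-1}\,\omega_j^{-1}.
\]
Put $\omega=\omega_M$, and let $L$ be its length. The following properties are obtained by induction on $j$.
\begin{itemize}
\item The path $\omega$ is closed, and its vertical steps have abscissae in $\{0,\dots,M\}$.
\item Its signature vanishes on all words of length $1,\dots,M$, since each commutator raises the lowest nonconstant degree by at least one.
\item With $\Delta h=h(\cdot+1)-h$, we have for every continuous function $h$
\begin{equation}\label{EqLoop}
\int h(\omega^1)\,d\omega^2=\Delta^Mh(0).
\end{equation}
\end{itemize}
A \textbf{loop of size $\delta$} is the path $\delta\omega$, run at constant speed in time $(2L\delta)^p$.

\begin{lem}\label{LemLoops}
A finite concatenation of loops of total duration at most $1$, extended by a constant, is an admissible signal.
\end{lem}

\begin{proof}
A piece of duration $s$ of a loop of size $\delta$ has length $L\delta\,s/(2L\delta)^p\leq s^{1/p}/2$. Complete loops have trivial step-$M$ signature, and an interval $[s,t]$ contains at most two incomplete ones. So the step-$M$ signature on $[s,t]$ is that of a path of length at most $(t-s)^{1/p}$.
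\end{proof}

\subsection{A chain of hidden bumps}

\begin{proof}[Proof of theorem \ref{ThmReg}]
Let $a>0$ be a small constant.

\smallskip
\noindent\textbf{a) The signal.} We construct a Lipschitz path $(x^1,x^2)$ started at $0$, consecutive time intervals $J_0,\dots,J_k$, numbers $\delta_0,\dots,\delta_{k+1}\in(0,1]$, and smooth functions $h_0,\dots,h_k$ on $\RR$. The $h_j$ have disjoint supports and satisfy $|h_j^{(r)}|\leq C_r\delta_j^{-r}$, with $C_r$ independent of $a$. The functions
\[
\zeta_j(t)=a\delta_j^\gamma\int_0^th_j(x^1)\,dx^2
\]
are required to satisfy
\begin{equation}\label{EqPhases}
\dot\zeta_j=0\ \text{ a.e. outside }J_j,\qquad\|\zeta_j\|_\infty\leq\delta_j/8,\qquad\zeta_j(1)=\delta_{j+1}.
\end{equation}

In the ordinary case, take $x^1_t=x^2_t=t/2$. Put $\tau_j=2^{-j-2}$ if $\gamma>1$, and $\tau_j=1/(2k+2)$ if $\gamma=1$. Let $h\geq0$ be smooth, supported in $(0,1)$, with integral $1/2$. Set
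\[
h_j(\xi)=h\Big(\frac{\xi-\tau_0-\dots-\tau_{j-1}}{\tau_j}\Big),\qquad\delta_0=\tau_0,\qquad\delta_{j+1}=\frac a2\,\tau_j\,\delta_j^\gamma .
\]
For $a$ small, \eqref{EqPhases} holds and $\delta_j\leq\tau_j$, which gives the bounds on $h_j^{(r)}$.

In the rough case, let $h$ be smooth, supported in $(1/2,3/2)$, with $|h|\leq1$ and $h(1)=(-1)^{M-1}$. Then $\Delta^Mh(0)=M$. Set $h_j=h(\cdot/\delta_j)$ and
\[
\delta_0=\frac1{4L},\qquad\nu_j=\big\lfloor2^{-j-1}(2L\delta_j)^{-p}\big\rfloor,\qquad\delta_{j+1}=aM\nu_j\,\delta_j^{\gamma+1}.
\]
During $J_j$ the signal runs through $\nu_j$ loops of size $\delta_j$. It is admissible by lemma \ref{LemLoops}. Since $\gamma>p$, we have $\delta_{j+1}\leq\delta_j/(16M)$ for $a$ small. Hence $2L\delta_j\leq2^{-j-1}$, so that $\nu_j\geq1$ and
\[
\delta_{j+1}\geq c\,2^{-j}\delta_j^{\gamma+1-p}.
\]
The supports of the $h_j$ are disjoint. During $J_j$, vertical motion only occurs at abscissae $0,\delta_j,\dots,M\delta_j$, where every $h_i$ with $i\neq j$ vanishes. By \eqref{EqLoop}, each loop of $J_j$ adds $aM\delta_j^{\gamma+1}$ to $\zeta_j$, and an incomplete loop changes it by at most $aL\delta_j^{\gamma+1}$. So \eqref{EqPhases} holds for $a$ small.

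In all cases $\delta_{k+1}/5\geq\ep_k(\gamma+1-p,C)$. This follows from \eqref{EqRec} when $\gamma>p$, and from $\delta_{k+1}\geq(c/k)^{k+2}$ when $\gamma=p=1$.

\smallskip
\noindent\textbf{b) The vector fields.} Write $y=(\xi,z)\in\RR\times\RR^{d-1}$. Let $U$ be a maximal $\frac12$-separated subset of the closed unit ball of $\RR^{d-1}$. Comparing volumes gives $|U|\geq2^{d-1}$. Let $u_1,\dots,u_{k+1}$ be independent and uniform in $U$, and put
\[
z_0=0,\qquad z_j=z_{j-1}+\delta_ju_j .
\]
Fix a smooth function $\psi$ equal to $1$ on $[0,1/64]$ and to $0$ on $[1/25,\infty)$. Define
\[
W_j(\xi,z)=a\delta_j^\gamma\,h_j(\xi)\,\psi\Big(\frac{|z-z_j|^2}{\delta_j^2}\Big)\,(0,u_{j+1}),\qquad V_1=(1,0),\qquad V_2=\sum_{j=0}^kW_j .
\]
We have $|D^rW_j|\leq Ca\delta_j^{\gamma-r}$ for $r\leq\lceil\gamma\rceil$, hence $\|W_j\|_\gamma\leq Ca$ by interpolation. As the supports are disjoint, $\|V_2\|_\gamma\leq2Ca\leq1$ for $a$ small.

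Take $F=(V_1,V_2,0,\dots,0)$ in the rough case, and the single field $F=(V_1+V_2)/2$ in the ordinary case. In both cases $F\in\mcF_d$ and \eqref{Eq} reads $\dot y=V_1\dot x^1+V_2(y)\dot x^2$. Its solution is
\[
y_t=\Big(x^1_t,\ \sum_{j=0}^k\zeta_j(t)\,u_{j+1}\Big).
\]
Indeed, by \eqref{EqPhases}, during $J_j$ the second component stays within $\delta_j/8$ of $z_j$, where the cut-off in $W_j$ equals $1$. In particular, the second component of $y_1$ is $z_{k+1}$.

\smallskip
\noindent\textbf{c) One link per round.} Fix the seed of the algorithm. Consider a modified run, in which round $j$ is answered as if $V_2$ were $W_0+\dots+W_{j-1}$. These answers involve only $u_1,\dots,u_j$. So, in the modified run, the queries of round $j$ depend only on $u_1,\dots,u_{j-1}$, and the output depends only on $u_1,\dots,u_k$.

Let $B_j=\{(\xi,z):|z-z_j|<\delta_j/4\}$. Since $\delta_{i+1}\leq\delta_i/8$, the set $B_j$ contains the supports of all the $W_i$ with $i\geq j$. The true and modified runs therefore agree unless, for some $j$, a query of round $j$ of the modified run lies in $B_j$.

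Given $u_1,\dots,u_{j-1}$, the $|U|$ possible sets $B_j$ are disjoint and equally likely. So the runs disagree with probability at most $kN/|U|$, and the modified output lies in $B_{k+1}$ with probability at most $1/|U|$. Thus
\[
\PP\big(|\hat y-y_1|\leq\delta_{k+1}/5\big)\leq\frac{kN+1}{2^{d-1}}\leq\frac12 .
\]
Averaging over the seed shows that the algorithm does not have accuracy $\delta_{k+1}/5$.
\end{proof}

\begin{rems}
\begin{enumerate}
\item Step c) is a pointer chasing argument, of the kind used in communication complexity \cite{NW} and in parallel optimization \cite{Nem,DG}. The resonance between small loops of the signal and small oscillations of the vector fields is the mechanism behind Davie's examples of non-uniqueness for $\gamma<p$ \cite{Dav}.
\item The dimension only has to be logarithmic in the width. So for $q=\gamma+1-p$, the algorithm of theorem \ref{ThmUpper} is asymptotically optimal among algorithms of the same width as soon as $d\geq C\log(1/\ep)$.
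\end{enumerate}
\end{rems}

\section{A lower bound from limited width}\label{SecWidth}

The bound of theorem \ref{ThmReg} weakens as $\gamma$ grows. The next one holds however smooth the vector fields are, since it uses polynomial maps with a fixed cut-off.

\begin{thm}[Width barrier]\label{ThmWidth}
Let $n\geq1$ be an integer. There is a constant $C$ with the following property. Let $k\geq1$ and $m=\lfloor d/(k+M+1)\rfloor$, and assume
\[
m\geq160(k+M),\qquad m^n\geq2\,n!\,(k+M)N .
\]
Then for some admissible signal no algorithm with $k$ rounds and width $N$ has accuracy $\ep_k(n,C)$.
\end{thm}

We use three facts about a standard Gaussian vector $g$ in $\RR^m$, valid for every $m$.
\begin{itemize}
\item[\textbf{G1.}] For every $\mu\in\RR^m$, we have $\PP(|\mu+g|^2\leq m/2)\leq8/m$. Indeed, the left hand side is largest at $\mu=0$ by Anderson's inequality \cite{And}, and Chebyshev's inequality applies there.
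\item[\textbf{G2.}] If $T$ is a symmetric $n$-tensor of Euclidean norm $1$, then $\EE\langle T,(\mu+\sigma g)^{\otimes n}\rangle^2\geq n!\,\sigma^{2n}$. Indeed, the right hand side is the squared norm of the component of this polynomial in the $n$-th Wiener chaos.
\item[\textbf{G3.}] (Carbery--Wright \cite{CW}.) If $Q\neq0$ is a polynomial of degree at most $D$ and $\lambda>0$, then $\PP\big(|Q(g)|\leq\lambda\,\EE|Q(g)|\big)\leq CD\lambda^{1/D}$, with an absolute constant $C$.
\end{itemize}

\begin{proof}[Proof of theorem \ref{ThmWidth}]
Adding at most $M$ rounds only changes the constant in $\ep_k(n,C)$. So we may assume that $k+1=r(M+1)$ for an integer $r$, and that
\[
(k+1)m\leq d,\qquad m\geq160k,\qquad m^n\geq2\,n!\,kN .
\]

\smallskip
\noindent\textbf{a) The vector fields.} Split the first $(k+1)m$ coordinates of $y$ into blocks $y^{(1)},\dots,y^{(k+1)}\in\RR^m$. Let $u_1\in\RR^m$ and the matrices $G_1,\dots,G_k:(\RR^m)^{\otimes n}\to\RR^m$ have independent $\mathcal N(0,1/m)$ entries, and put
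\[
u_{j+1}=G_j\,u_j^{\otimes n}.
\]
Fix a word $I=i_1\cdots i_{k+1}$ and an admissible Lipschitz signal $x$ started at $0$; both are chosen in step b). There is a constant $R_0$ bounding all solutions of \eqref{Eq} with $F\in\mcF_d$ and such a signal. This is clear in the ordinary case and follows from proposition \ref{PropEuler} in the rough case. Let $\chi$ be smooth with compact support and equal to $1$ on $[0,R_0^2]$. Define $V_i$ by its blocks,
\[
V_i^{(1)}(y)=a\,\chi(|y|^2)\,\mathbf 1_{i=i_1}\,u_1,\qquad V_i^{(j+1)}(y)=a\,\chi(|y|^2)\,\mathbf 1_{i=i_{j+1}}\,G_j\big(y^{(j)}\big)^{\otimes n},
\]
its remaining coordinates being zero.

For unit vectors $e_0,\dots,e_n$, the variable $\langle e_0,G_j(e_1\otimes\dots\otimes e_n)\rangle$ has law $\mathcal N(0,1/m)$. The unit sphere has a $\frac1{2(n+1)}$-net with at most $(4n+5)^m$ points, and the norm of an $(n+1)$-linear form is at most twice its maximum modulus on that net. A union bound gives a constant $K$ such that $G_j$ has norm at most $K$, as an $n$-linear map, with probability at least $1-e^{-m}$. The same holds for $|u_1|$. Let $\mathcal E$ be the event that all these bounds hold. Then $\PP(\mathcal E)\geq1-(k+1)e^{-m}\geq9/10$.

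For $v_1,\dots,v_n\in\RR^d$ we have $\sum_j\prod_l|v_l^{(j)}|^2\leq\prod_l|v_l|^2$. So on $\mathcal E$ the $n$-linear map on $\RR^d$ built from all the blocks also has norm at most $K$. We can therefore fix the constant $a\in(0,1)$ so that $F\in\mcF_d$ on $\mathcal E$. On that event the solution stays in the region where $\chi=1$, and the system is triangular. By homogeneity,
\begin{equation}\label{EqTriangular}
y^{(j)}_t=\phi_j(t)\,u_j,\qquad\phi_1=a\,x^{i_1},\qquad\phi_{j+1}(t)=a\int_0^t\phi_j^n\,dx^{i_{j+1}}.
\end{equation}

\smallskip
\noindent\textbf{b) The signal.} We choose $I$ and $x$ so that the deterministic number $\phi=\phi_{k+1}(1)$ satisfies
\begin{equation}\label{EqPhi}
|\phi|\geq\ep_k(n,C).
\end{equation}

If $n\geq2$, or in the ordinary case, take $I=1\cdots1$ and $x_t=(t,0,\dots,0)$. Then $\phi_j(t)=\alpha_jt^{\nu_j}$, where
\[
\alpha_1=a,\qquad\nu_1=1,\qquad\nu_{j+1}=n\nu_j+1,\qquad\alpha_{j+1}=a\,\alpha_j^n/\nu_{j+1}.
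\]
For $n=1$ this gives $\phi=a^{k+1}/(k+1)!$. For $n\geq2$ we have $\nu_j\leq n^j$ and \eqref{EqRec} applies. In both cases \eqref{EqPhi} holds.

There remains the rough case with $n=1$, where $\phi=a^{k+1}X^I_{10}$. Let $I$ consist of $r$ copies of the word $1\cdots12$ of length $M+1$. Write the signature of the path $\omega$ of section \ref{SecLoops} as $1+Z$. The series $Z$ contains only words of length at least $M+1$. Its coefficient on $1\cdots12$ is $1$, by \eqref{EqLoop} with $h(\xi)=\xi^M/M!$. The coefficient of $I$ in $(1+Z)^\nu$ is therefore
\[
P(\nu)=\sum_{j=0}^r\binom\nu j\langle Z^j,I\rangle,\qquad\text{with }\langle Z^r,I\rangle=1 .
\]
Thus $\Delta^rP(0)=1$, and some $\nu\in\{0,\dots,r\}$ has $|P(\nu)|\geq2^{-r}$. Let $x$ run through $\nu$ loops of size $\delta=r^{-1/p}/(2L)$. Each takes time $1/r$, so $x$ is admissible by lemma \ref{LemLoops}. Since $|X^I_{10}|\geq2^{-r}\delta^{k+1}$, we obtain \eqref{EqPhi}.

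\smallskip
\noindent\textbf{c) What the algorithm knows.} Fix the seed, and run the algorithm on the random $F$, whether or not $\mathcal E$ holds. We let a query $y$ reveal $u_1$ and all the vectors $G_j(y^{(j)})^{\otimes n}$, which determine $F(y)$.

Let $\mcG_0$ be the trivial $\sigma$-field. For $1\leq j\leq k$, let $\mcG_j$ be generated by $u_1,G_1,\dots,G_{j-1}$ and the answers of the first $j$ rounds. Then $u_j$ is $\mcG_j$-measurable. Let $\mcS_j$ be the span of the tensors to which $G_j$ has been applied in the first $j$ rounds. It consists of symmetric tensors and has dimension at most $kN$. It is $\mcG_{j-1}$-measurable, because the queries of round $j$ are determined by earlier answers. Put
\[
\sigma_0=1,\qquad\sigma_j=\operatorname{dist}\big(u_j^{\otimes n},\mcS_j\big).
\]
We claim that, for $0\leq j\leq k$,
\begin{equation}\label{EqConditional}
\text{given }\mcG_j,\text{ the vector }u_{j+1}\text{ is Gaussian with covariance }\frac{\sigma_j^2}m\,\mathrm{Id}.
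\end{equation}

This is clear for $j=0$. For $j\geq1$, condition first on $u_1$ and on all the $G_i$ with $i\neq j$. The first $j$ rounds then amount to applying $G_j$ to a sequence of tensors, each determined by the previous results. The restrictions of $G_j$ to fixed orthogonal subspaces are independent. By induction on the length of the sequence, the conditional law of $G_j$ given the results is thus that of
\[
G_j\Pi+G'(\mathrm{Id}-\Pi).
\]
Here $\Pi$ is the orthogonal projection on $\mcS_j$, the matrix $G_j\Pi$ is known, and $G'$ is an independent copy of $G_j$. So $u_{j+1}$ is conditionally Gaussian, with mean $G_j\Pi u_j^{\otimes n}$ and covariance $\sigma_j^2\,\mathrm{Id}/m$. Both are $\mcG_j$-measurable, and \eqref{EqConditional} follows.

\smallskip
\noindent\textbf{d) The remaining uncertainty.} Condition on $\mcG_{j-1}$ and suppose that $\sigma_{j-1}>0$. The space $\mcS_j$ is then fixed, and $u_j=\mu+\sigma_{j-1}m^{-1/2}g$, with $\mu$ fixed and $g$ standard Gaussian.

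If $n=1$, the space $\mcS_j^\perp$ has dimension at least $m/2$. Applying G1 in that space, we see that $\sigma_j\leq\sigma_{j-1}/2$ has conditional probability at most $16/m$. So $\sigma_k\geq\sigma_*:=2^{-k}$ with probability at least $9/10$.

If $n\geq2$, write $\sigma_j^2=\sum_T\langle T,u_j^{\otimes n}\rangle^2$, where $T$ runs over an orthonormal basis of the symmetric tensors orthogonal to $\mcS_j$. The space of symmetric tensors has dimension at least $m^n/n!$, so G2 gives
\[
\EE\big[\sigma_j^2\,\big|\,\mcG_{j-1}\big]\geq\Big(\frac{m^n}{n!}-kN\Big)\frac{n!\,\sigma_{j-1}^{2n}}{m^n}\geq\frac12\,\sigma_{j-1}^{2n}.
\]
Now $\sigma_j^2$ is a polynomial of degree $2n$ in $g$. By G3, for a small constant $c$, the event $\sigma_j\leq(c\,2^{-j}\sigma_{j-1})^n$ has conditional probability at most $2^{-j}/10$. By \eqref{EqRec}, we get $\sigma_k\geq\sigma_*:=\exp(-Cn^k)$ with probability at least $9/10$.

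Finally, the output is $\mcG_k$-measurable. So \eqref{EqConditional} and G1 give
\[
\PP\Big(\big|\hat y^{(k+1)}-\phi\,u_{k+1}\big|\leq\tfrac12|\phi|\,\sigma_*\Big)\leq\frac1{10}+\frac8m\leq\frac15,
\]
and this remains true after averaging over the seed. If the algorithm had accuracy $|\phi|\sigma_*/2$, then by \eqref{EqTriangular} this probability would be at least $\frac23\PP(\mathcal E)\geq\frac35$. We conclude with \eqref{EqPhi}, after increasing $C$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ThmMain}]
We have $\lceil q\rceil-1\leq\lceil\theta\rceil-1<\theta$. So for $b$ large and $\ep$ small, the width in theorem \ref{ThmUpper} is at most $\lfloor d^\theta\rfloor$ whenever $d\geq\ep^{-b}$. This proves the upper bounds.

Put $N=\lfloor d^\theta\rfloor$ and $k=\max(1,\mathsf R(\ep,d,N))$. The upper bounds show that $k=O(\log d)$. For $\ep$ small, the hypothesis of theorem \ref{ThmReg} therefore holds, and so do those of theorem \ref{ThmWidth} with $n=\lceil\theta\rceil>\theta$. One of these two theorems has exponent $q$, and it gives $\ep>\ep_k(q,C)$. If $q>1$, this means $k\geq k_q(\ep)-O(1)$. If $q=1$, it means $\frac kp\log k+Ck>\log(1/\ep)$, so $k\geq(1-o(1))k_1(\ep)$.
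\end{proof}

\begin{rems}
\begin{enumerate}
\item \textbf{Gaussian conditioning.} The conditioning in step c) is a standard tool for matrix--vector queries \cite{SWYZ} and for message passing algorithms \cite{BM}. A trade-off between depth and width for sampling Gaussian measures is studied by Dogariu \cite{Dog}. In our problem the thresholds at integer powers of $d$ come from the dimensions of the spaces of symmetric tensors.
\item \textbf{Scope.} Theorem \ref{ThmMain} concerns a fixed time interval and, in the rough case, the worst signal of the unit ball. It does not describe the transition at integer values of $\theta$, and it gives no lower bound for a prescribed signal such as Brownian motion.
\end{enumerate}
\end{rems}

\section{An illustration: Jacobian-free methods}\label{SecIllustration}

A Newton step across time needs a $d\times d$ Jacobian at each time point, which is often too expensive. Several substitutes have been proposed, such as randomized estimates of its diagonal, Anderson acceleration and secant updates; see \cite{GBL,TL}. Many of them access the dynamics through a few values and Jacobian--vector products per time point. Our bounds extend to this kind of access.

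\begin{cor}[Jacobian--vector products]
Theorem \ref{ThmMain} remains true if a query consists of a pair $(y,v)$ and returns both $F(y)$ and $DF(y)v$.
\end{cor}

\begin{proof}
The upper bounds are unaffected, and theorem \ref{ThmReg} allows queries which return germs. For the vector fields of theorem \ref{ThmWidth}, the pair $(F(y),DF(y)v)$ is determined by $u_1$ and by the images under each $G_j$ of the two symmetric tensors
\[
\big(y^{(j)}\big)^{\otimes n}\qquad\text{and}\qquad\frac d{ds}\Big|_{s=0}\big(y^{(j)}+sv^{(j)}\big)^{\otimes n}.
\]
So the proof of that theorem applies with $2N$ in place of $N$.
\end{proof}

Consider an ordinary differential equation with $\gamma\geq2$, in dimension $d\geq\ep^{-b}$. A method which uses $d^\theta$ values and Jacobian--vector products per iteration, with $\theta<1$, needs in the worst case
\[
(1-o(1))\,\frac{\log(1/\ep)}{\log\log(1/\ep)}
\]
iterations, however it uses the information gathered earlier. To leading order, this is the number that Picard iteration takes. For $1<\theta<2$ the optimal number drops to $\log_2\log(1/\ep)+O(1)$. So Newton's quadratic convergence is the best possible in this range, even though the budget allows for a growing number of full Jacobians in each round.

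\end{document}
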